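\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\lm}{lm}

\begin{document}

\title[Resolving the Rees Algebra of a monomial plane curve]
{A short proof of the resolution of the Rees Algebra of a monomial plane curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cortadellas Ben\'itez and D'Andrea
describing the minimal bigraded free resolution of the Rees Algebra of a
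monomial plane parametrization. We check that the proposed complex splits into
elementary blocks when both parameters are set to zero, and that it presents a
complete intersection when one of them is inverted. These two facts give the
generators and all the syzygies at once. The known Gr\"obner bases are
recovered as a consequence.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The moving curves used by Sederberg and Chen \cite{SC95} to implicitize a
rational parametrization are the equations of a Rees Algebra, see \cite{Cox08}.
One family for which these equations and all their syzygies are known is that of
the monomial parametrizations
\[
\mathbb{P}^1_\K\to\mathbb{P}^2_\K,\qquad
(t_0:t_1)\mapsto(t_0^d:t_0^{d-u}t_1^u:t_1^d),\qquad \gcd(d,u)=1,
\]
over an arbitrary field $\K$. Cortadellas Ben\'itez and D'Andrea \cite{CD15}
showed that in this case the whole minimal resolution is governed by the
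Euclidean Algorithm on $(d-u,u)$. Our purpose is to give a simpler proof of
their theorem.

The argument can already be seen for $(d,u)=(5,2)$. The candidates for the
equations are
\[
\begin{array}{lll}
F_1=T_0^3X_2-T_1^3X_1,&F_2=T_0^2X_1-T_1^2X_0,&F_3=T_0X_1^3-T_1X_0^2X_2,\\[2pt]
F_4=T_0X_0X_2-T_1X_1^2,&F_5=X_1^5-X_0^3X_2^2,
\end{array}
\]
and the candidates for the next two maps of the resolution are
\[
\Phi_2=\left(\begin{smallmatrix}
X_0&X_1&0&0&0&0\\
-T_1X_1&-T_0X_2&X_1^2&X_0X_2&0&0\\
0&0&-T_0&-T_1&X_1^2&X_0X_2\\
-T_0^2&-T_1^2&-T_1X_0&-T_0X_1&-X_0^2X_2&-X_1^3\\
0&0&0&0&-T_0&-T_1
\end{smallmatrix}\right),\qquad
\Phi_3=\left(\begin{smallmatrix}
X_1&0\\-X_0&0\\T_1&X_0X_2\\-T_0&-X_1^2\\0&-T_1\\0&T_0
\end{smallmatrix}\right).
\]
For $T_0=T_1=0$ these matrices fall apart into two Koszul complexes and a
nonsingular $2\times2$ block. It follows that they resolve $M=\coker(\Phi_2)$,
and that $T_0,T_1$ is a regular sequence on $M$. If instead $T_0$ or $T_1$ is
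inverted, the columns of $\Phi_2$ eliminate $F_4,F_3,F_5$ in turn, and $M$
becomes $\langle F_1,F_2\rangle$, which is then the ideal of all the equations.
So $M$ agrees with that ideal away from $T_0=T_1=0$, and the regular sequence
forces it to agree everywhere. The general case is no harder.

Let us compare this with earlier work. In \cite{CD15} the generators are found
first, by a study of minimal solutions of linear Diophantine equations, and two
rounds of Gr\"obner basis computations then give the syzygies. Iglesias, Orth,
S\'aenz-de-Cabez\'on and Seiler \cite{IOSS24} treat all monomial ideals with
three generators in two variables. They locate the generators through the
successive extrema of sequences of residues, and then pass through a Gr\"obner
basis and a non-minimal resolution. The ideal of equations is also covered by the
theory of codimension two lattice ideals of Peeva and Sturmfels \cite{PS98},
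which rests on a classification of the lattice polygons supporting syzygies.
Simis and Toh\v{a}neanu \cite{ST15} obtained the generators as iterated Sylvester
forms and bounded the depth by mapping cones, and Ramirez \cite{Ram26} has
extended generation by Sylvester forms to all monomial ideals.

The proof given here never has to determine which binomials are equations. It
uses no Diophantine estimates, term orders or lattice geometry, and its only
tools are the long exact homology sequence and the graded Nakayama Lemma. The
complex itself is not new. Its maps, the recursion in Lemma \ref{monomials} and
the identities \eqref{koszul} come from \cite{CD15}, and are verified again
below. The description of the equations away from $T_0=T_1=0$ is well known (see
\cite{BJ03}). Lifting exactness along a regular sequence and extending across a
locus of depth two are standard devices. Our contribution is the observation that
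they suffice to prove the theorem.

Section \ref{setup} contains the notation and the statements. In Section
\ref{euclid} we check that the maps form a complex, and in Section \ref{exact}
that it is exact, which completes the proof. In Section \ref{GB} we deduce the
assertions of \cite{CD15} on Gr\"obner bases, and Section \ref{examples} works out
one more example.

\section{Statement of the Main Results}\label{setup}

Fix coprime integers $d,u$ with $0<u<d/2$. Let $R=\K[T_0,T_1]$,
$S=R[X_0,X_1,X_2]$ and $\I=\langle T_0^d,T_0^{d-u}T_1^u,T_1^d\rangle\subset R$.
The ring $\Rees(\I)=\bigoplus_{n\ge0}\I^nZ^n$ is the image of the map of
$R$-algebras $\Phi_0:S\to R[Z]$ given by
\[
X_0\mapsto ZT_0^d,\qquad X_1\mapsto ZT_0^{d-u}T_1^u,\qquad X_2\mapsto ZT_1^d .
\]
We give $T_i$, $X_j$ and $Z$ the bidegrees $(1,0)$, $(0,1)$ and $(-d,1)$, and
write $J=\ker(\Phi_0)$.

The numerical data come from the \emph{Slow Euclidean Remainder Sequence} of
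\cite{CD15}, in its extended form. Call $\sigma u+\tau(d-u)$ the \emph{weight} of
$(\sigma,\tau)\in\Z^2$. Start from $v_1=(0,1)$ and $w_1=(1,0)$, and let $b_n,c_n$
be the weights of $v_n,w_n$. As long as $c_n>0$, \emph{step $n$} sets
\[
(v_{n+1},w_{n+1})=
\begin{cases}
(v_n-w_n,\ w_n)&\text{if } b_n-c_n\ge c_n,\\
(w_n,\ v_n-w_n)&\text{otherwise.}
\end{cases}
\]
This is the Euclidean Algorithm on $(d-u,u)$, with each division carried out by
repeated subtraction. If its quotients are $q_1,\dots,q_{p-1}$, there are
$q=q_1+\dots+q_{p-1}$ steps, and $(b_{q+1},c_{q+1})=(1,0)$. We put
$v_{q+2}=w_{q+1}$, $b_{q+2}=0$, and
\[
v_n=(\sigma_n,\tau_n),\qquad \delta_n=|\sigma_n-\tau_n|\qquad(1\le n\le q+2).
\]
Each pair $v_n,w_n$ is a basis of $\Z^2$, so $v_{q+2}=\pm(d-u,-u)$ and
$\delta_{q+2}=d$.

Let $m_\ell=1+q_1+\dots+q_\ell$ for $0\le\ell<p$, and $m_p=q+2$. For
$m_{\ell-1}\le n<m_\ell$ we set $\mu(n)=m_\ell$ (this is the index $m_{\ell(n)}$
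of \cite{CD15}) and, if $n\le q$,
\[
(\rho(n),\varepsilon_n)=
\begin{cases}
(n+1,\ 1)&\text{if } n+1<m_\ell,\\
(m_{\ell+1},\ -1)&\text{if } n+1=m_\ell.
\end{cases}
\]

\begin{theorem}[{\cite[Theorem 2.1]{CD15}}]\label{main}
The $S$-module $\Rees(\I)$ has the minimal bigraded free resolution
\begin{equation}\label{res}
0\to L_3\xrightarrow{\Phi_3}L_2\xrightarrow{\Phi_2}L_1\xrightarrow{\Phi_1}S
\xrightarrow{\Phi_0}\Rees(\I)\to0,
\end{equation}
where
\begin{gather*}
L_1=\bigoplus_{n=1}^{q+2}S(-b_n,-\delta_n),\qquad
L_2=\bigoplus_{n=1}^{q}S(-b_n,-\delta_n-\delta_{\mu(n)})^2,\\
L_3=\bigoplus_{n=1}^{q-1}S(-b_n,-\delta_n-2\delta_{\mu(n)}).
\end{gather*}
\end{theorem}

To describe the maps, define coprime monomials $A_n,B_n$ and a binomial $F_n$ by
\[
\frac{A_n}{B_n}=\Big(\frac{X_1}{X_0}\Big)^{\sigma_n}
\Big(\frac{X_2}{X_1}\Big)^{\tau_n},\qquad
F_n=T_0^{b_n}A_n-T_1^{b_n}B_n\qquad(1\le n\le q+2),
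\]
and abbreviate $C_n=A_{\mu(n)}$, $D_n=B_{\mu(n)}$. Let $\{\e_n\}$,
$\{\f_n,\f'_n\}$ and $\{\g_n\}$ be the canonical bases of $L_1$, $L_2$ and $L_3$.

\begin{theorem}\label{maps}
In \eqref{res} one can take $\Phi_1(\e_n)=F_n$, $\Phi_2(\f_n)=\bs_n$,
$\Phi_2(\f'_n)=\bs'_n$ and $\Phi_3(\g_n)=\bt_n$, where
\begin{align*}
\bs_n&=D_n\e_n-T_1^{b_n-c_n}B_n\e_{\mu(n)}-T_0^{c_n}\e_{\rho(n)},\\
\bs'_n&=C_n\e_n-T_0^{b_n-c_n}A_n\e_{\mu(n)}-T_1^{c_n}\e_{\rho(n)},\\
\bt_n&=C_n\f_n-D_n\f'_n
-\varepsilon_n\big(T_1^{c_{n+1}}\f_{n+1}-T_0^{c_{n+1}}\f'_{n+1}\big).
\end{align*}
\end{theorem}

Apart from signs, these are the maps of \cite[Theorems 2.2--2.4]{CD15}. Those
theorems also assert that the maps provide Gr\"obner bases for the following
orders. On $S$, take the lexicographic order with
$T_0\succ T_1\succ X_0\succ X_1\succ X_2$ if $\sigma_q>0$, and exchange $X_0$ with
$X_1$ if $\sigma_q\le0$. On $L_1$, and then on $L_2$, compare two monomials by the
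leading monomials of their images under $\Phi_1$, respectively $\Phi_2$. In case
of a tie, the monomial with the earlier basis vector is the larger. Basis vectors
are listed by increasing $n$, with $\f_n,\f'_n$ in either order.

\begin{corollary}\label{grobner}
Up to sign, the $F_n$ form the reduced Gr\"obner basis of $\ker(\Phi_0)$, and the
$\bs_n,\bs'_n$ form that of $\ker(\Phi_1)$. The $\bt_n$ form a Gr\"obner basis of
$\ker(\Phi_2)$.
\end{corollary}

\section{Euclidean Remainder Sequences of binomials}\label{euclid}

The $\ell$-th division takes up the steps $m_{\ell-1}\le n<m_\ell$. The vector
$w_n$ does not change during these steps, and the last of them moves it to the
first position. Hence $w_n=v_{\mu(n)}$, and the definition of $\rho$ gives
\begin{equation}\label{pairs}
v_{\rho(n)}=v_n-v_{\mu(n)},\qquad
(n+1,\mu(n+1))=
\begin{cases}
(\rho(n),\mu(n))&\text{if }\varepsilon_n=1,\\
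(\mu(n),\rho(n))&\text{if }\varepsilon_n=-1,
\end{cases}
\end{equation}
for $n\le q$. In particular $b_{\mu(n)}=c_n$ and $b_{\rho(n)}=b_n-c_n$. We have
$b_n>c_n\ge1$ for $n<q$. At the last step, $b_q=c_q=1$, $\mu(q)=q+1$ and
$\rho(q)=q+2$. When $n$ is clear from the context we drop it from $A,B,C,D,b,c$.

\begin{lemma}\label{monomials}
For $n\le q+1$, the monomials $A_n,B_n,C_n,D_n$ are nonconstant, one of the
products $A_nD_n$, $B_nC_n$ is a power of $X_1$, and the other does not involve
$X_1$. For $n\le q$, we have $A_{\rho(n)}=A_nD_n$ and $B_{\rho(n)}=B_nC_n$.
\end{lemma}

\begin{proof}
For $n=1$ we have $(A,B,C,D)=(X_2,X_1,X_1,X_0)$. Assume the first assertion for
some $n\le q$. Then $AD/BC$ is in lowest terms, and it equals
$A_{\rho(n)}/B_{\rho(n)}$ by \eqref{pairs}. This gives the second assertion. The
next quadruple is therefore $(AD,BC,C,D)$ or $(C,D,AD,BC)$. In both cases its two
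products are $AD^2$ and $BC^2$, so the first assertion holds for $n+1$.
\end{proof}

The quotient $A_n/B_n$ has degree zero, and its exponent in $X_1$ is
$\sigma_n-\tau_n$. So the lemma shows that $\deg A_n=\deg B_n=\delta_n$, and that
$\delta_{\rho(n)}=\delta_n+\delta_{\mu(n)}$.

\begin{lemma}\label{complex}
With the maps of Theorem \ref{maps}, the sequence \eqref{res} is a bigraded
complex, and the entries of $\Phi_1,\Phi_2,\Phi_3$ have no constant term.
\end{lemma}

\begin{proof}
The assertion on the entries follows from Lemma \ref{monomials} and $c_n\ge1$.
The degrees just computed show that the maps preserve bidegrees. For $\bt_n$, use
that $b_{n+1}+c_{n+1}=b_n$ and
$\delta_{n+1}+\delta_{\mu(n+1)}=\delta_n+2\delta_{\mu(n)}$, by \eqref{pairs}.

The substitution $\Phi_0$ turns $X_1/X_0$ into $(T_1/T_0)^u$ and $X_2/X_1$ into
$(T_1/T_0)^{d-u}$, hence $A_n/B_n$ into $(T_1/T_0)^{b_n}$. Thus $\Phi_0\Phi_1=0$.

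The three binomials involved in step $n$ are
\[
F_n=T_0^bA-T_1^bB,\quad F_{\mu(n)}=T_0^cC-T_1^cD,\quad
F_{\rho(n)}=T_0^{b-c}AD-T_1^{b-c}BC.
\]
Substituting them in $\bs_n$ and $\bs'_n$ gives $\Phi_1\Phi_2=0$. Writing
$\bk(i,j)=F_i\e_j-F_j\e_i$ for the Koszul relations, we also get
\begin{equation}\label{koszul}
T_1^{c_n}\bs_n-T_0^{c_n}\bs'_n=\bk(n,\mu(n)),\qquad
C_n\bs_n-D_n\bs'_n=\bk(\rho(n),\mu(n)).
\end{equation}
Hence $\Phi_2(\bt_n)=\bk(\rho(n),\mu(n))-\varepsilon_n\bk(n+1,\mu(n+1))$, which
is zero by \eqref{pairs}.
\end{proof}

\section{Exactness of the complex}\label{exact}

Let $M=\coker(\Phi_2)$, and let $\varphi:M\to J$ be the map induced by $\Phi_1$.
We first set $T_0$ and $T_1$ to zero.

\begin{proposition}\label{zero}
The complex $L:\ 0\to L_3\to L_2\to L_1\to0$ is exact at $L_3$ and $L_2$.
Moreover, $T_0$ is a nonzerodivisor on $M$, and $T_1$ is a nonzerodivisor on
$M/T_0M$.
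\end{proposition}

\begin{proof}
Modulo $\langle T_0,T_1\rangle$ we have
\begin{gather*}
\bs_n\equiv D_n\e_n,\qquad \bs'_n\equiv C_n\e_n,\qquad
\bt_n\equiv C_n\f_n-D_n\f'_n\qquad(n<q),\\
\bs_q\equiv D_q\e_q-B_q\e_{q+1},\qquad \bs'_q\equiv C_q\e_q-A_q\e_{q+1}.
\end{gather*}
So $L/\langle T_0,T_1\rangle L$ is the direct sum of the Koszul complexes of the
coprime pairs $C_n,D_n$ for $n<q$, of a $2\times2$ matrix with determinant
$B_qC_q-A_qD_q\neq0$, and of the free module on $\e_{q+2}$. It is therefore exact
in positions $3$ and $2$.

Now let $E$ be a complex of finitely generated graded $S$-modules in positions
$3,2,1$. Let $x$ be a variable which is a nonzerodivisor on each of them, and
suppose that $H_3(E/xE)=H_2(E/xE)=0$. The exact sequences
\[
H_{i+1}(E/xE)\to H_i(E)\xrightarrow{\ x\ }H_i(E)\to H_i(E/xE)
\]
show that $x$ is injective on $H_1(E)$. They also show that $x$ is surjective on
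$H_3(E)$ and $H_2(E)$, so these two modules vanish by the graded Nakayama Lemma.
Apply this first to $E=L/T_0L$ with $x=T_1$, and then to $E=L$ with $x=T_0$. As
$H_1(L/T_0L)=M/T_0M$ and $H_1(L)=M$, we are done.
\end{proof}

Next we invert one of the two variables.

\begin{proposition}\label{invert}
The localized map $\varphi:M_{T_i}\to J_{T_i}$ is bijective for $i=0,1$.
\end{proposition}

\begin{proof}
Take $i=0$. The forms
\[
X_0,\qquad F_{\mu(1)}=T_0^uX_1-T_1^uX_0,\qquad F_1=T_0^{d-u}X_2-T_1^{d-u}X_1
\]
arise from $X_0,X_1,X_2$ by an invertible linear change of variables over
$R_{T_0}$. The map $\Phi_0$ sends the first to $ZT_0^d$ and the other two to zero.
Hence $J_{T_0}$ is generated by the two variables $F_1,F_{\mu(1)}$, and the
relations between them are generated by $\bk(1,\mu(1))$.

In $M_{T_0}$, the relation $\bs_n=0$ expresses $\e_{\rho(n)}$ in terms of $\e_n$
and $\e_{\mu(n)}$. By \eqref{pairs} and induction on $n$, the module $M_{T_0}$ is
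generated by $\e_1$ and $\e_{\mu(1)}$. These satisfy $\bk(1,\mu(1))=0$ by
\eqref{koszul}, so the localized map is bijective.

For $i=1$, use $X_2$ as the first form and $\bs'_n$ in place of $\bs_n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{maps}]
By Lemma \ref{complex} and Proposition \ref{zero}, it only remains to prove that
$\varphi$ is bijective.

By Proposition \ref{invert}, each element of $\ker(\varphi)$ is killed by a power
of $T_0$, which is a nonzerodivisor on $M$. So $\varphi$ is injective, and we may
regard $M$ as an ideal of $S$ contained in $J$.

Let $P\in J$. By Proposition \ref{invert}, there are $a,k\ge0$ such that $T_0^aP$
and $T_1^kP$ belong to $M$. Choose $a$ minimal, and suppose that $a>0$. Then
\[
T_1^k\,(T_0^aP)=T_0^a\,(T_1^kP)\in T_0M .
\]
Since $T_1$ is a nonzerodivisor on $M/T_0M$, we get $T_0^aP\in T_0M$. Hence
$T_0^{a-1}P\in M$, against the choice of $a$. Therefore $a=0$ and $P\in M$.
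\end{proof}

\section{Gr\"obner bases of $\ker(\Phi_0)$, $\ker(\Phi_1)$ and
$\ker(\Phi_2)$}\label{GB}

We now read off the Gr\"obner bases from the resolution. Two remarks will help to
see that they are reduced. First, if a Gr\"obner basis is a minimal generating
set, none of its leading monomials divides another, so only the remaining terms
need to be examined. Second, \eqref{pairs} gives
$\delta_{\rho(n+1)}=\delta_{\rho(n)}+\delta_{\mu(n)}$, so the list of all the
$\delta_n$ is
\begin{equation}\label{growth}
1=\delta_1=\delta_{\mu(1)}<\delta_{\rho(1)}<\dots<\delta_{\rho(q)}=\delta_{q+2}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{grobner}]
\emph{The ideal $\ker(\Phi_0)$.} For $n\le q+1$ we have $\lm(F_n)=T_0^{b_n}A_n$.
If $\sigma_q>0$, then $X_0$ divides $B_q$. If $\sigma_q\le0$, then $\tau_q>0$ and
$X_2$ divides $A_q$. In both cases, Lemma \ref{monomials} and the choice of order
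show that $F_{q+2}=A_qD_q-B_qC_q$ has leading monomial $B_qC_q$.

Let $P\in J$ be nonzero and bihomogeneous. We must show that some $\lm(F_n)$
divides $\lm(P)$. As $J$ is prime and $T_1\notin J$, we may assume that
$T_1\nmid P$. Then $\lm(P)=\lm(P_0)$, where $P_0=P|_{T_1=0}$. By Theorem
\ref{maps},
\[
P_0\in Q+\langle F_{q+2}\rangle,\qquad\text{where }
Q=\langle T_0^{b_n}A_n:\ n\le q+1\rangle .
\]
If $P$ has degree zero in $T_0,T_1$, then $F_{q+2}$ divides $P_0$. Otherwise
$P_0\in Q+\langle T_0F_{q+2}\rangle$ by homogeneity, and this is the monomial ideal
$Q$, because $T_0F_{q+2}=D_q\,T_0A_q-B_q\,T_0A_{q+1}$. So the $F_n$ form a
Gr\"obner basis. It is reduced, since the non-leading monomials $T_1^{b_n}B_n$
$(n\le q+1)$ and $A_qD_q$ are divisible neither by $T_0$ nor, by \eqref{growth}
and Lemma \ref{monomials}, by $B_qC_q$.

\smallskip
\emph{The module $\ker(\Phi_1)$.} The images under $\Phi_1$ of the three terms of
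$\bs_n$ have leading monomials $T_0^bAD$, $T_0^cT_1^{b-c}BC$, $T_0^bAD$ if $n<q$,
and $T_0AD$, $T_0BC$, $T_0BC$ if $n=q$. For $\bs'_n$ we get $T_0^bAC$, $T_0^bAC$
and a multiple of $T_1$. Hence
\[
\lm(\bs_n)=D_n\e_n\ \ (n<q),\qquad \lm(\bs_q)=B_q\e_{q+1},\qquad
\lm(\bs'_n)=C_n\e_n\ \ (n\le q).
\]
Let $N\subset L_1$ be generated by these monomials. Their relations are freely
generated by one Koszul relation for each $n<q$, so $L_1/N$ has a bigraded
resolution with the free modules $L_3,L_2,L_1$. Thus $N$ has the same Hilbert
function as $\ker(\Phi_1)$, and is its whole initial module.

No other term of $\bs_n$ or $\bs'_n$ lies in $N$. Indeed, the coefficients of
$\e_{\rho(n)}$ involve no $X_j$. For $n<q$, the terms in $\e_{\mu(n)}$ have
$X$-degree $\delta_{\rho(n)}$ in $L_1$, whereas the generators of $N$ in that
coordinate have $X$-degree $\delta_{\rho(k)}$ with $k>n$, which is larger by
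\eqref{growth}. Finally, $D_q\e_q$ and $A_q\e_{q+1}$ are not multiples of
$C_q\e_q$ and $B_q\e_{q+1}$.

\smallskip
\emph{The module $\ker(\Phi_2)$.} The images under $\Phi_2$ of the four terms of
$\bt_n$ have as leading monomials $C_nD_n\e_n$ (twice), a multiple of $T_1$, and
$T_0^{c_{n+1}}C_{n+1}\e_{n+1}$. Under $\Phi_1$, the first two and the last give
the leading monomial $T_0^{b_n}A_nC_nD_n$, and the third gives a smaller one. The
tie is decided in favour of $\e_n$, so $\lm(\bt_n)$ is a multiple of $\f_n$ or of
$\f'_n$. The generators $\bt_n$ thus have their leading monomials in distinct
coordinates, and so they form a Gr\"obner basis.
\end{proof}

\section{A further example}\label{examples}

For comparison, take $(d,u)=(10,3)$, the running example of \cite{CD15}. The
quotients are $2,3$, so $q=5$ and $(m_0,m_1,m_2,m_3)=(1,3,6,7)$. We start from
$F_1=T_0^7X_2-T_1^7X_1$ and $F_3=T_0^3X_1-T_1^3X_0$. Each step contributes one new
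equation and two basis vectors of $L_2$, and each step but the last contributes
one basis vector of $L_3$. The last two columns list their bidegrees.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|l|c|c}
n&(b_n,c_n)&\mu(n)&\rho(n)&F_{\rho(n)}&\f_n,\f'_n&\g_n\\ \hline
1&(7,3)&3&2&T_0^4X_0X_2-T_1^4X_1^2&(7,2)&(7,3)\\
2&(4,3)&3&6&T_0X_0^2X_2-T_1X_1^3&(4,3)&(4,4)\\
3&(3,1)&6&4&T_0^2X_1^4-T_1^2X_0^3X_2&(3,4)&(3,7)\\
4&(2,1)&6&5&T_0X_1^7-T_1X_0^5X_2^2&(2,7)&(2,10)\\
5&(1,1)&6&7&X_1^{10}-X_0^7X_2^3&(1,10)&
\end{array}
\]
The modules $L_1,L_2,L_3$ have ranks $7,10,4$, and their shifts agree with those
found in \cite{CD15}.

\end{document}
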